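\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\parskip\smallskipamount

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\title[Moderate deviations for Wigner matrices]{Universality of moderate deviations for the largest eigenvalues of Wigner matrices}
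\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The largest eigenvalues of an $n\times n$ Wigner matrix have been studied at the Tracy--Widom scale and at the large deviation scale. Between the two, the sharp upper tail was known only up to a logarithmic distance from the Tracy--Widom scale, unless the entries are Gaussian. We determine it in the whole intermediate range. For real ($\beta=1$) and complex ($\beta=2$) Wigner matrices with sub-Gaussian entries, the $k$-th largest eigenvalue exceeds $2\sqrt n+tn^{-1/6}$ with probability $\exp(-\frac{2\beta k}{3}t^{3/2}(1+o(1)))$ whenever $1\ll t\ll n^{2/3}$. More generally, the top $k$ eigenvalues satisfy a joint moderate deviation principle with a universal rate function. The entries need not be symmetric or identically distributed, and the sub-Gaussian condition cannot be dropped. The proofs follow sums of edge eigenvalues as the matrix grows by one row at a time, and rely on a new local law whose exceptional event is much rarer than an outlier.
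\end{abstract}

\maketitle

\section{Introduction and statements of main results}

Hermitian random matrices with independent entries were introduced by Wigner in the 1950s, with the expectation that their spectra would be insensitive to the law of the entries. At the edge of the spectrum this expectation has been confirmed for typical fluctuations. Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of such a matrix with entries of variance one. Then $n^{1/6}(\lambda_1-2\sqrt n)$ converges to the law found by Tracy and Widom \cite{TW94,TW96} for Gaussian entries. This was proved by Soshnikov \cite{Sos99} for symmetric entries, and in increasing generality in \cite{TV10,EYY12,LY14}.

Our subject is the probability of the rare event
\begin{equation}\label{e:event}
\lambda_k\ge 2\sqrt n+tn^{-1/6},\qquad 1\ll t\ll n^{2/3}.
\end{equation}
For Gaussian entries, and more generally for Hermite $\beta$-ensembles, much is known. Ledoux and Rider \cite{LR10} showed that for $k=1$ the logarithm of this probability has order $t^{3/2}$. The constant $2\beta/3$ was identified by Baslingker, Basu, Bhattacharjee and Krishnapur \cite{BBBK25}; see also \cite{BX26}, and \cite{EKS16} for unitary invariant ensembles. Baslingker \cite{Bas26} recently obtained the constant $2\beta k/3$ for every fixed $k$. These results depend on tridiagonal models, last passage percolation or determinantal formulas, none of which is available for a general Wigner matrix.

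For non-Gaussian entries, sharp results exist at the two ends of the range \eqref{e:event}. At the lower end, Erd\H{o}s and Xu \cite{EX23} used a Green function comparison to show that $\lambda_1$ has the same right tail as in the Gaussian case, including the polynomial prefactor, for $t=O((\log n)^{2/3})$. The upper end $t\asymp n^{2/3}$ is the large deviation regime. There Guionnet and Husson \cite{GH20,GH22} proved that the Gaussian rate function of \cite{BDG01} governs all matrices with sharp sub-Gaussian entries. For more general sub-Gaussian entries, the rate function agrees with the Gaussian one near the edge but not far from it \cite{AGH21,CDG23}. In between, Feldheim and Sodin \cite{FS10} proved an upper bound $Ce^{-ct^{3/2}}$, with an unspecified $c$, for symmetrically distributed sub-Gaussian entries. For special laws whose moments are dominated by Gaussian moments, upper bounds for $\lambda_1$ can also be transferred from the Gaussian case. To our knowledge, matching upper and lower bounds have remained open for all $(\log n)^{2/3}\ll t\ll n^{2/3}$, even for the largest eigenvalue of a matrix of random signs.

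We settle this problem, for every $k$ and in the whole range \eqref{e:event}. The starting point is the main idea of \cite{Bas26}. The eigenvalue $\lambda_k$ has few useful properties, but the sum $\lambda_1+\dots+\lambda_k$ is a maximum of linear functions of the matrix, and by convexity of $x^{3/2}$ nothing is lost in passing to it. In \cite{Bas26} this sum is a multi-path last passage time, and its superadditivity carries information from the large deviation scale down to the moderate one. Now, adding a line to Brownian last passage percolation corresponds to adding a row to a GUE matrix \cite{Bar01}, and the latter operation makes sense for any Wigner matrix. We replace superadditivity by two inequalities that describe how sums over the edge eigenvalues change when one row is added.

\subsection{Moderate deviations for Wigner matrices}

Fix $\kappa>0$ and $\beta\in\{1,2\}$. A \emph{Wigner matrix} is a Hermitian $n\times n$ matrix $X_n=(X_{ab})$ whose entries $X_{ab}$, $a\le b$, are independent and satisfy
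\[
\E X_{ab}=0,\qquad \E\exp(|X_{ab}|^2/\kappa^2)\le2,\qquad \E|X_{ab}|^2=1\ \text{ if }a<b.
\]
If $\beta=1$ the entries are real. If $\beta=2$ the real and imaginary parts of each off-diagonal entry are independent, with variance $1/2$. The laws of the entries may depend on $a$, $b$ and $n$. All constants below may depend on $\kappa$, but not otherwise on these laws.

\begin{theorem}\label{t:main}
For every $k\in\N$ and $\vep>0$ there are $t_0,\gamma>0$ with the following property. Let $X_n$ be a Wigner matrix, and let $t_1\ge\dots\ge t_k\ge0$ satisfy $t_0\le t_1\le\gamma n^{2/3}$. Put
\[
p=\P\big(\lambda_i\ge2\sqrt n+t_in^{-1/6}\text{ for all }i\le k\big).
\]
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item \textup{(Upper bound)} $\ p\le\exp\big(-(1-\vep)\frac{2\beta}{3}\sum_{i\le k}t_i^{3/2}\big)$.
\item \textup{(Lower bound)} $\ p\ge\exp\big(-(1+\vep)\frac{2\beta}{3}\sum_{i\le k}t_i^{3/2}\big)$.
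\end{enumerate}
\end{theorem}

Taking $t_1=\dots=t_k=t$ gives the constant $2\beta k/3$ for the event \eqref{e:event}. Theorem \ref{t:main} follows from a moderate deviation principle. Write
\[
I(y)=\frac{2\beta}{3}\sum_{i=1}^k(y_i)_+^{3/2},\qquad \mathcal C=\{y\in\R^k:y_1\ge\dots\ge y_k\ge0\}.
\]

\begin{theorem}\label{t:mdp}
Suppose that $t=t(n)\to\infty$ and $t=o(n^{2/3})$. Then the vectors $\big(t^{-1}n^{1/6}(\lambda_i-2\sqrt n)\big)_{i\le k}$ satisfy a large deviation principle on $\R^k$ with speed $t^{3/2}$. The rate function equals $I$ on $\mathcal C$ and $+\infty$ elsewhere.
\end{theorem}

Along the way we remove the symmetry assumption from the inequality of Feldheim and Sodin.

\begin{theorem}\label{t:uniform}
There are $C,c>0$ such that $\P(\lambda_1\ge2\sqrt n+tn^{-1/6})\le Ce^{-ct^{3/2}}$ for all Wigner matrices $X_n$ and all $t\ge0$.
\end{theorem}

\begin{remark}
The sub-Gaussian condition is necessary for Theorem \ref{t:main}. Suppose that the diagonal is zero and the other entries have a fixed common law. Then $\lambda_1\ge|X_{12}|$. So the upper bound at $t_1=\gamma n^{2/3}$ gives $\P(|X_{12}|\ge(2+\gamma)\sqrt n)\le e^{-cn}$ for all large $n$, which forces that law to be sub-Gaussian.
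\end{remark}

\begin{remark}
Our estimates identify the exponent only. For $k=1$ and $t=O((\log n)^{2/3})$, the result of \cite{EX23} is more precise. We do not treat the left tail. The proofs make no use of the known results for Gaussian ensembles.
\end{remark}

\subsection{A local law and a large deviation bound}

We need two auxiliary results. Let $G(z)=(X_n/\sqrt n-z)^{-1}$ and $m(z)=n^{-1}\Tr G(z)$. Let $\msc(z)=\frac12(-z+\sqrt{z^2-4})$ be the Stieltjes transform of the semicircle law, and let
\[
\mathcal S=\{z:\ 0<\Im z\le2,\ |\Re z-2|\le\Im z\}.
\]

\begin{proposition}\label{p:local}
There is an absolute constant $C_0$ for which the following hold.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item For every $\tau>0$ there is $c>0$ such that, for large $n$ and $n^{-3/4}\le\eta\le1$, with probability at least $1-e^{-cn\eta}$ we have $|G_{aa}(z)-\msc(z)|\le\tau$ for all $a$ and all $z\in\mathcal S$ with $\Im z\ge\eta$.
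\item For every $D>0$ there are $\eta_0,M_0>0$ such that, if $z\in\mathcal S$, $\eta=\Im z\le\eta_0$ and $M=n\eta^{3/2}\ge M_0$, then
\[
\E\Big(\eta^{-1}|m(z)-\msc(z)|^2-C_0M^{-1/2}\Big)_+\le C_0e^{-DM}.
\]
\end{enumerate}
\end{proposition}

Part (i) is standard in nature. The point of part (ii) is that $D$ is arbitrary and that no factor of $\log n$ is lost. An eigenvalue at distance $\eta$ from the edge occurs with probability about $e^{-2\beta M/3}$, so the local law survives conditioning on any fixed number of such eigenvalues.

\begin{proposition}\label{p:macro}
For every $\gamma>0$ there are $C,c>0$ such that $\P(\|X_n\|\ge(2+\gamma)\sqrt n)\le Ce^{-cn}$.
\end{proposition}

For identically distributed entries much finer results are in \cite{AGH21,CDG23}. We include a short proof that covers our assumptions.

\subsection{Outline of the proofs}

Put $\eta=tn^{-2/3}$ and $M=t^{3/2}$. We regard the size $j$ of the top left minor $X_j$ as time, in units of $n\sqrt\eta$, and we measure eigenvalues from $2\sqrt j$, in units of $\eta\sqrt n$. Heuristically, an eigenvalue at $x>0$ then moves like a diffusion with drift $-\sqrt x$ and variance $2/(\beta M)$ per unit time. Its stationary density is proportional to $\exp(-\frac23\beta Mx^{3/2})$. The law of the entries does not appear because the eigenvectors are spread out. The proofs are modelled on the Freidlin--Wentzell analysis of this diffusion. Following an extreme eigenvalue through one-row updates is not new; see \cite{SV13} for sample covariance matrices and \cite{BCEHK,BX26} for minor processes.

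\subsubsection{\textbf{Upper bounds}}
We sum a convex function $F(x)\approx\frac23x_+^{3/2}$ over the eigenvalues beyond the edge. In such a sum the singular repulsion between these eigenvalues cancels, and $\exp(\beta M\sum_iF(x_i))$ is nearly a supermartingale. This bounds the tail at scale $\eta$ in terms of the tail of a slightly smaller matrix at scale $4\eta$. Iterating, we reach the large deviation scale, where Proposition \ref{p:macro} applies.

\subsubsection{\textbf{Lower bounds}}
We increase slightly the variance of each new row in the directions of the current top $k$ eigenvectors. Ky Fan's maximum principle, with explicit test vectors, bounds from below the resulting growth of each sum $\lambda_1+\dots+\lambda_l$. No information on eigenvalue gaps is needed. Strict convexity of $x^{3/2}$, together with the upper bound, then locates the individual eigenvalues.

\subsection*{Organization of the paper}
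Section \ref{s:minor} describes one step of the minor process. Section \ref{s:upper} contains the upper bounds and the proof of Theorem \ref{t:uniform}. Section \ref{s:lower} contains the lower bounds and the proofs of Theorems \ref{t:main} and \ref{t:mdp}. Propositions \ref{p:local} and \ref{p:macro} are proved in Sections \ref{s:local} and \ref{s:macro}, which do not use the results of Sections \ref{s:minor}--\ref{s:lower}.

\section{The minor process}\label{s:minor}

We use the Hanson--Wright inequality \cite{RV13} throughout. Let $w$ be a vector of distinct off-diagonal entries from one column of a Wigner matrix, let $Q$ be a deterministic matrix, and let $Y=\langle w,Qw\rangle-\Tr Q$. Then
\begin{equation}\label{e:HW}
\P(|Y|\ge u)\le4\exp\Big(-c\min\Big\{\frac{u^2}{\|Q\|_{\HS}^2},\frac{u}{\|Q\|}\Big\}\Big).
\end{equation}
In particular the sub-exponential norm satisfies $\|Y\|_{\psi_1}\le C\|Q\|_{\HS}$. Also
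\begin{equation}\label{e:HWmgf}
\log\E e^{Y}\le C_\kappa\|Q\|_{\HS}^2\qquad\text{if $Q$ is Hermitian and }\|Q\|\le c.
\end{equation}
Inner products are linear in the second argument.

\subsection{Notation}
In Sections \ref{s:minor}--\ref{s:lower} we work along an arbitrary sequence of Wigner matrices $X_n$ and scales $\eta$ such that
\[
\eta\to0,\qquad M:=n\eta^{3/2}\to\infty,\qquad\text{and we put } T:=n\sqrt\eta.
\]
An event is \emph{negligible} if, for every $D$, its probability is eventually at most $e^{-DM}$. Since $n\eta=M/\sqrt\eta$ and $n\eta\ge n^{1/3}$, an event of probability at most $n^Ce^{-cn\eta}$ is negligible.

Fix $k\in\N$ and constants $W>0$, $L\ge2$ and $0<\Delta\le\delta\le1/4$. The constants $C,c$ may depend on these. We consider times $j$ in the window $n-WT\le j\le n$. All $o(\cdot)$ terms are bounded deterministically and uniformly in $j$.

Let $X_j$ be the top left $j\times j$ minor of $X_n$, and write
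\[
X_{j+1}=\begin{pmatrix}X_j&w\\w^*&d\end{pmatrix},\qquad A_j=\frac{X_j-2\sqrt j}{\eta\sqrt n},\qquad A'=\frac{X_{j+1}-2\sqrt j}{\eta\sqrt n},\qquad h=\frac1{\eta\sqrt{nj}}.
\]
Then $A_{j+1}=A'-h'$, where $h(1-1/j)\le h'\le h$. We will often use
\begin{equation}\label{e:scales}
hM\sim\sqrt\eta,\qquad h\sqrt\eta\sim\frac1T,\qquad h^2\sim\frac1{MT},\qquad\eta T=M.
\end{equation}
Let $x_1\ge\dots\ge x_j$ be the eigenvalues of $A_j$, written $x_i(j)$ when the time matters. Let $v_i$ be corresponding orthonormal eigenvectors, and put $\xi_i=|\langle v_i,w\rangle|^2$. We write $\P_j,\E_j,\Var_j$ for conditioning on $X_j$. The norms $\|\cdot\|_p$ and $\|\cdot\|_{\psi_1}$ refer to $\P_j$. Note that $\E_j\xi_i=1$.

Let $\nu_j=M^{-1}\sum_i\delta_{x_i}$, and let $\nu_j^{\mathrm{sc}}$ be the image of the semicircle law of mass $j/M$ on $[-2\sqrt j,2\sqrt j]$ under $\lambda\mapsto(\lambda-2\sqrt j)/(\eta\sqrt n)$. The density of $\nu^{\mathrm{sc}}_j$ is at most $C\sqrt{u_-}$ and converges to $\sqrt{u_-}/\pi$. If $m_j$ is the normalized trace of the resolvent of $X_j/\sqrt j$, then
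\[
s_j(z):=\frac1{hM}+\int\frac{\nu_j(du)}{u-z}=\frac{1+m_j(2+\eta\sqrt{n/j}\,z)}{hM}.
\]
The function $s^{\mathrm{sc}}_j$ defined in the same way from $\nu_j^{\mathrm{sc}}$ and $\msc$ converges to $\sqrt z$. Let $\Gamma$ be the circle $|z-\mathrm i|=1/2$. Let $\rho_j^2$ be the average of $|s_j-s_j^{\mathrm{sc}}|^2$ over $\Gamma$, and put
\[
\chi_j=(1+\rho_j)^2\,\one\{\rho_j>M^{-1/5}\}.
\]
We call the time $j$ \emph{regular} if
\[
\textup{(R1)}\ \ x_1\le L,\qquad\textup{(R2)}\ \ \sqrt\eta\,\rho_j\le\tau,\qquad\textup{(R3)}\ \ \max_a\sum_i\frac{|v_i(a)|^2}{1+x_i^2}\le3\eta.
\]
The small constant $\tau\in(0,1)$ is fixed in \eqref{e:tau} below. A regular time is \emph{good} if $\rho_j\le M^{-1/5}$, and \emph{bad} otherwise.

\begin{lemma}\label{l:negl}
The following events are negligible: that \textup{(R2)} or \textup{(R3)} fails at some time in the window; that $\sum_j\chi_j>T/M^2$; and that $\chi_n\neq0$.
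\end{lemma}

\begin{proof}
For $z$ on or inside $\Gamma$, the point $2+\eta\sqrt{n/j}\,z$ lies in $\mathcal S$ and has imaginary part between $\eta/2$ and $2\eta$. The first claim follows from Proposition \ref{p:local}(i) and a union bound, using $\Im G_{aa}\le2$ at $z=\mathrm i$ for (R3). By Proposition \ref{p:local}(ii) and Jensen's inequality, $\E(\rho_j^2-CM^{-1/2})_+\le e^{-DM}$ eventually, for every $D$. Hence $\E\chi_j\le CM^{2/5}e^{-DM}$. Markov's inequality gives the other two claims.
\end{proof}

The law of the entries enters the variance of a quadratic form only through its diagonal. For Hermitian $Q$, real if $\beta=1$, expanding the square gives $\Var\langle w,Qw\rangle=\frac2\beta\Tr Q^2+O(\sum_aQ_{aa}^2)$. Suppose that $j$ is regular, that $0\le c_i\le C$, and that $c_i=0$ unless $|x_i|\le L$. Then (R3) gives $Q_{aa}\le C\eta$ for $Q=\sum_ic_iv_iv_i^*$, and so
\begin{equation}\label{e:var}
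\Var_j\sum_ic_i\xi_i=\frac2\beta\sum_ic_i^2+O\Big(\eta\sum_ic_i\Big).
\end{equation}

\subsection{The contribution of the bulk}
Given a cutoff $b\in[\delta,L-\Delta]$, let $\mathcal O=\{i:x_i>b\text{ or }i\le k\}$. For $x>b$ define
\[
B(x)=2+\frac{\eta\sqrt n\,x-d}{\sqrt j}-h\sum_{i\notin\mathcal O}\frac{\xi_i}{x-x_i}.
\]
This function is increasing. The Schur complement of $x-A_j$ in $x-A'$ is
\begin{equation}\label{e:schur}
jh\Big(B(x)-h\sum_{i\in\mathcal O}\frac{\xi_i}{x-x_i}\Big).
\end{equation}
Put $\bar B=\E_jB$, $Z=\sup_{[b+\Delta,L]}|B-\bar B|$ and $\sigma=\sqrt{\eta(1+\rho_j)/M}$.

\begin{lemma}\label{l:bulk}
Let $j$ be regular. The following hold uniformly in $b$ and in $x\in[b+\Delta,L]$, with constants that do not depend on $\tau$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $|\mathcal O|+\sum_i(1+x_i^2)^{-1}\le CM(1+\rho_j)$ and $|\bar B(x)-1|\le C\sqrt\eta\,(1+\rho_j)$.
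\item If $j$ is good, then $\bar B(x)=1+\sqrt\eta\,(\sqrt x+o(1))$, $x_k\ge-\delta$, and $\#\{i:x_i>\delta\}\le M^{1-\alpha}$. Here $\alpha>0$ depends only on $\delta$ and $L$.
\item $\log\E_je^{uZ}\le C(u\sigma+u^2\sigma^2)$ for $0\le u\le c/h$. In particular $\|Z\|_p\le C_p\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the mean value property, $|s_j(\mathrm i)-s_j^{\mathrm{sc}}(\mathrm i)|\le\rho_j$. Since $\sum_i(1+x_i^2)^{-1}=M\Im s_j(\mathrm i)$ and $x_1\le L$, the first bound follows. Next, $\bar B(x)=1+hM\tilde s(x)+O(\eta)$, where
\begin{equation}\label{e:stilde}
\tilde s(x)=\Re s_j(\mathrm i)+\frac1M\sum_i\Big(\frac{\one\{i\notin\mathcal O\}}{x_i-x}-\frac{x_i}{1+x_i^2}\Big).
\end{equation}
A summand is $O((1+x_i^2)^{-1})$ if $i\notin\mathcal O$, and $O(1)$ otherwise. This gives the second bound.

(ii) Let $\mathcal R$ be the algebra of real rational functions that vanish at infinity and have no poles other than $\pm\mathrm i$. It is dense in $C_0(\R)$ by the Stone--Weierstrass theorem. For $g\in\mathcal R$, Cauchy's formula on $\Gamma$ and its reflection gives
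\begin{equation}\label{e:cauchy}
\Big|\int g\,d(\nu_j-\nu^{\mathrm{sc}}_j)\Big|\le\rho_j\max_\Gamma|g|.
\end{equation}
Apply this to $1/(1+u^2)$ and to its products with elements of $\mathcal R$. It follows that, along any sequence of realizations with good times, the finite measures $(1+u^2)^{-1}\nu_j(du)$ converge weakly to $\pi^{-1}(1+u^2)^{-1}\sqrt{u_-}\,du$. In particular $x_k\ge-\delta$ eventually. The limit has no mass on $(0,\infty)$, and the indices $i\le k$ contribute $O(1/M)$ to \eqref{e:stilde}. Therefore
\[
\tilde s(x)=\Re\sqrt{\mathrm i}+\int_{-\infty}^0\Big(\frac1{u-x}-\frac u{1+u^2}\Big)\frac{\sqrt{|u|}}\pi\,du+o(1)=\sqrt x+o(1).
\]
The last equality is the Nevanlinna representation of $\sqrt z$. Uniformity in $b$ and $x$ follows by passing to convergent subsequences.

For the count, choose $g\in\mathcal R$ with $|g|\le1$ on $(-\infty,0]$ and $g\ge2$ on $[\delta,L]$. By \eqref{e:cauchy} applied to $g^{2p}$,
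\[
4^p\,\#\{i:x_i>\delta\}\le M\Big(\int g^2d\nu_j^{\mathrm{sc}}+M^{-1/5}\max_\Gamma|g|^{2p}\Big).
\]
For $p=\lfloor c\log M\rfloor$ with $c=c(g)$ small, the right side is $O(M)$.

(iii) Put $\tilde B=B-\bar B$, so that $Z\le|\tilde B(L)|+\int_{b+\Delta}^L|\tilde B'(x)|\,dx$. Each of $\tilde B(L)+d/\sqrt j$ and $\tilde B'(x)$ is a centred quadratic form $Y$ in $w$. Its matrix satisfies $\|Q\|\le Ch$ and $\|Q\|^2_{\HS}\le Ch^2\sum_i(1+x_i^2)^{-1}\le C\sigma^2$. Hence $\log\E_je^{u|Y|}\le C(u\sigma+u^2\sigma^2)$ for $u\le c/h$, by \eqref{e:HW} when $u\sigma$ is small and by \eqref{e:HWmgf} otherwise. The same bound holds for $d/\sqrt j$, because $1/j\le C\sigma^2$. H\"older's and Jensen's inequalities give the bound for $Z$. Since $h\le C\sigma$, we may take $u=c/\sigma$ to bound the moments.
\end{proof}

We now fix $\tau$ so small that, at regular times,
\begin{equation}\label{e:tau}
h|\mathcal O|\le\tfrac14\qquad\text{and}\qquad|\bar B-1|\le\tfrac14\ \text{ on }[b+\Delta,L].
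\end{equation}

\section{Upper bounds for right tails}\label{s:upper}

Define
\[
f(y)=\min\big\{y_+/\delta,\ (1-\delta)\sqrt{y_+}\big\},\qquad F(y)=\int_0^yf.
\]
The function $f$ is nondecreasing and $\delta^{-1}$-Lipschitz, and so $f^2\le2F/\delta$. Put $\theta_0=1/(2C_\kappa)$, with $C_\kappa$ as in \eqref{e:HWmgf}.

\subsection{One step}

\begin{lemma}\label{l:up}
Let $j$ be regular, let $b\in[\delta,L-\Delta]$ and $b'=b+\Delta$, and put
\[
K=\#\{i:x_i>b\},\qquad\Psi=\Tr F(A_j-b'),\qquad\Psi^+=\Tr F\Big(A_{j+1}-b'+\frac{\delta^2}{2T}\Big).
\]
Suppose either that $\theta=\theta_0$, or that $\theta=\beta$ and $\Psi\le s$ for a fixed constant $s$. Then there is an event $\mathcal G$, determined by $X_{j+1}$, such that $\P_j(\mathcal G^c)\le e^{-cn\eta}$ and
\[
\log\E_j\big[e^{\theta M(\Psi^+-\Psi)}\one_{\mathcal G}\big]\le
\begin{cases}C\eta K^2/M+o(\eta)&\text{if $j$ is good,}\\ C\eta M\chi_j&\text{if $j$ is bad.}\end{cases}
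\]
\end{lemma}

\begin{proof}
Write $f_i=f(x_i-b')$, which is bounded by (R1) and vanishes unless $x_i>b'$. Put
\[
\Phi=\sum_if_i,\qquad U=\sum_if_i\xi_i,\qquad N=\sum_{i\in\mathcal O}\xi_i,\qquad R=(U-2\Phi)_++(N-2|\mathcal O|)_+.
\]
Then $\Phi\le C|\mathcal O|$, and \eqref{e:HW} gives $\|R\|_{\psi_1}\le C$. Let $\mathcal G=\{Z\le1/4,\ hN\le1\}$. By (R2) we have $\sigma^2\le Ch$. So Lemma \ref{l:bul k}(iii), with $u$ a small multiple of $1/h$, gives $\P_j(Z>1/4)\le e^{-c/h}$. By \eqref{e:tau}, $hN>1$ implies $R>1/(2h)$. This proves the bound on $\P_j(\mathcal G^c)$. On $\mathcal G$ we have $hR\le C$, and $B\ge1/2$ on $[b',\infty)$.

\emph{Step 1: comparison with a rank one perturbation.} Work on $\mathcal G$. Let $\Lambda=\operatorname{diag}(x_i)_{i\in\mathcal O}$, and define $q\in\R^{\mathcal O}$ by $q_i=\sqrt{h\xi_i/B(x_i\vee b')}$. Let $x>b'$ be different from all the $x_i$, and let $n(x)=\#\{i:x_i>x\}$. By additivity of inertia under Schur complements and \eqref{e:schur}, the numbers of eigenvalues of $A'$ and of $\Lambda+qq^*$ above $x$ are, respectively,
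\[
n(x)+\one\Big\{\sum_{i\in\mathcal O}\frac{h\xi_i}{B(x)(x-x_i)}>1\Big\}\qquad\text{and}\qquad n(x)+\one\Big\{\sum_{i\in\mathcal O}\frac{q_i^2}{x-x_i}>1\Big\}.
\]
Since $B$ is positive and increasing, each term of the first sum is at most the corresponding term of the second, whatever the sign of $x-x_i$. Let $h''=h'-\delta^2/(2T)$. By \eqref{e:scales}, $h''/h=1-\sqrt\eta\,(\delta^2/2+o(1))$, so $h''>0$. Integrating the two counts against $f(x-b'-h'')\,dx$ gives
\[
\Psi^+=\Tr F(A'-b'-h'')\le\Tr F(\Lambda-b'+V),\qquad V=qq^*-h''.
\]
The function $y\mapsto y^2/(2\delta)-F(y)$ is convex, and hence so is the corresponding trace function. Therefore
\[
\Tr F(\Lambda-b'+V)\le\Psi+\Tr\big(f(\Lambda-b')V\big)+\frac{\|V\|_{\HS}^2}{2\delta}.
\]
As $\|V\|^2_{\HS}\le h^2(4N^2+|\mathcal O|)$, we obtain
\[
M(\Psi^+-\Psi)\le hM\sum_if_i\Big(\frac{\xi_i}{B(x_i)}-\frac{h''}h\Big)+Ch^2M(N^2+|\mathcal O|).
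\]
Now use $1/B\le1/\bar B+CZ$, $U\le2\Phi+R$ and $N\le2|\mathcal O|+R$. On $\mathcal G$ this gives $M(\Psi^+-\Psi)\le Y_0+Y_1+Y_2+Y_3$, where
\begin{align*}
Y_0&=hM\sum_if_i\Big(\frac1{\bar B(x_i)}-\frac{h''}h\Big)+\frac{C\eta|\mathcal O|^2}M,&Y_1&=hM\sum_i\frac{f_i}{\bar B(x_i)}(\xi_i-1),\\
Y_2&=C\sqrt\eta\,\Phi Z,&Y_3&=C\sqrt\eta\,R\min\{Z+hR,C\}.
\end{align*}

\emph{Step 2: exponential moments.} The term $Y_0$ is determined by $X_j$. To the other three we apply H\"older's inequality with exponents $p,p',p'$, where $p=1+\delta/4$. Since $\sqrt\eta\,\Phi=o(1/h)$, Lemma \ref{l:bulk}(iii) gives
\begin{equation}\label{e:Y2}
\log\E_je^{p'\theta Y_2}\le C\sqrt\eta\,\Phi\sigma+C\eta\Phi^2\sigma^2.
\end{equation}
By $e^y\le1+ye^y$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:Y3}
\log\E_je^{p'\theta Y_3}\le C\sqrt\eta\,\|Z+hR\|_2\,\big\|Re^{C\sqrt\eta R}\big\|_2\le C\sqrt\eta\,\sigma.
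\end{equation}

Suppose that $j$ is bad. By \eqref{e:HWmgf}, $\log\E_je^{p\theta Y_1}\le C\eta\Phi$. By Lemma \ref{l:bulk}(i) and (R2), this quantity, $Y_0$, and the right sides of \eqref{e:Y2} and \eqref{e:Y3} are all at most $C\eta M(1+\rho_j)^2$. This is the claimed bound.

Suppose that $j$ is good. Then $\Phi\le CM$ and $\sigma^2\le2\eta/M$. So the right side of \eqref{e:Y2} is $o(\eta)\Phi$, and that of \eqref{e:Y3} is $o(\eta)$. We claim that
\begin{equation}\label{e:Y1}
\frac1p\log\E_je^{p\theta Y_1}\le p\theta\eta\sum_if_i^2+o(\eta)\Phi.
\end{equation}
For $\theta=\theta_0$ this follows from \eqref{e:HWmgf}. For $\theta=\beta$ we have $\sum_if_i^2\le2s/\delta$, and hence $\|Y_1\|^2_{\psi_1}\le C\eta\sum_if_i^2=o(1)$. Therefore
\[
\log\E_je^{p\beta Y_1}\le\tfrac12p^2\beta^2\Var_jY_1+C\|Y_1\|_{\psi_1}^3,
\]
and \eqref{e:Y1} follows from \eqref{e:var}.

Evaluating $Y_0$ by Lemma \ref{l:bulk}(ii), we find that the logarithm in the lemma is at most
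\[
\theta\eta\sum_if_i\Big(pf_i-\sqrt{x_i}+\frac{\delta^2}2+o(1)\Big)+\frac{C\eta K^2}M+o(\eta).
\]
If $f_i>0$, then $x_i\ge\delta$ and $pf_i\le(1-3\delta/4)\sqrt{x_i}$. So the bracket is at most $-\frac34\delta^{3/2}+\frac12\delta^2+o(1)$, which is eventually negative.
\end{proof}

\subsection{A maximal inequality}
Fix $L_0\ge1$, and define a starting time and a slowly descending threshold by
\[
j_0=n-\lceil2L_0T/\delta^2\rceil,\qquad b_j=\delta+\frac{\delta^2(n-j)}{2T}.
\]
Thus $b_n=\delta$ and $L_0\le b_{j_0}\le L_0+1$.

\begin{proposition}\label{p:max}
For fixed $\delta$, $L_0$ and $s>0$,
\[
\P\Big(\max_{j_0\le j\le n}\Tr F(A_j-b_j-\delta)\ge s\Big)\le e^{-\beta sM+o(M)}+\P\big(x_1(j_0)>L_0\big).
\]
\end{proposition}

\begin{proof}
The error in Lemma \ref{l:up} is small enough only when $K=o(\sqrt M)$. We reach this bound by applying the lemma several times. Choose $L\ge L_0+3$ with $F(L-L_0-2)\ge s$, and let $\alpha$ be as in Lemma \ref{l:bulk}(ii). Put $\alpha_0=\min\{\alpha,2/3\}$ and $\alpha_{r+1}=\min\{3\alpha_r/2,2/3\}$. Let $r_*$ be the first index with $\alpha_{r_*}=2/3$. Put $l_*=2r_*+1$ and $\Delta=\delta/l_*$. For $0\le l\le l_*$ define
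\[
K^{(l)}_j=\#\{i:x_i(j)>b_j+l\Delta\},\qquad\Psi^{(l)}_j=\Tr F(A_j-b_j-l\Delta).
\]
Then $K_j^{(l+1)}\le\Psi_j^{(l)}/F(\Delta)$. Let $J$ be the first time $j\ge j_0$ at which $\Psi_j^{(l_*)}\ge s$, or (R2) or (R3) fails, or $j=n$. By the choice of $L$, every time $j_0\le j<J$ is regular.

Fix $l\ge1$. Take $\theta=\theta_0$ if $l<l_*$ and $\theta=\beta$ if $l=l_*$. At each time $j<J$ apply Lemma \ref{l:up} with $b=b_j+(l-1)\Delta$, and call the resulting event and bound $\mathcal G_j$ and $e_j$. Then
\[
\exp\Big(\theta M\big(\Psi^{(l)}_{j\wedge J}-\Psi^{(l)}_{j_0}\big)-\sum_{j_0\le i<j\wedge J}e_i\Big)\prod_{j_0\le i<j\wedge J}\one_{\mathcal G_i}
\]
is a nonnegative supermartingale that starts at $1$.

Discard the negligible events of Lemma \ref{l:negl}, and the negligible event that some $\mathcal G_j$ with $j<J$ fails. Discard also the event $\{x_1(j_0)>L_0\}$, so that $\Psi_{j_0}^{(l)}=0$. Since $\eta T=M$, the bad times contribute at most $C\eta M\cdot T/M^2=C$ to $\sum_ie_i$. By the maximal inequality, outside a further event of probability $e^{-\theta Mu}$,
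\begin{equation}\label{e:ville}
\max_{j\le J}\Psi_j^{(l)}\le u+\frac CM\max_{j<J\text{ good}}\big(K_j^{(l-1)}\big)^2+o(1).
\end{equation}

We claim that, outside a further negligible event, $K_j^{(2r)}\le M^{1-\alpha_r}$ for all $r\le r_*$ and all good $j<J$. For $r=0$ this is Lemma \ref{l:bulk}(ii). If it holds for some $r<r_*$, then \eqref{e:ville} with $l=2r+1$ and $u=M^{1/4}$ gives
\[
K_j^{(2r+2)}\le C\big(M^{1/4}+M^{1-2\alpha_r}\big)\le M^{1-\alpha_{r+1}}.
\]
This proves the claim. In particular $K_j^{(l_*-1)}\le M^{1/3}$ at all good $j<J$.

Finally take $l=l_*$ and any fixed $u<s$ in \eqref{e:ville}. Outside an event of probability $e^{-\beta Mu}$ we get $\max_{j\le J}\Psi^{(l_*)}_j<s$, and hence $J=n$. Letting $u\uparrow s$ completes the proof.
\end{proof}

\subsection{Descending from the large deviation scale}

\begin{proof}[Proof of Theorem \ref{t:uniform}]
Let $p(n,\eta)$ be the supremum of $\P(\lambda_1\ge(2+\eta)\sqrt n)$ over all Wigner matrices of size $n$. We must show that $p(n,\eta)\le Ce^{-cM}$, where $M=n\eta^{3/2}$.

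Apply Proposition \ref{p:max} with $\delta=1/4$, $L_0=4$ and $s=F(1/2)$. The event there contains $\{x_1(n)\ge1\}$. The proposition holds along every sequence with $\eta\to0$ and $M\to\infty$. So there are $c,\eta_0,M_0>0$ such that, whenever $\eta\le\eta_0$ and $M\ge M_0$,
\[
p(n,\eta)\le e^{-cM}+p(j_0,4\eta),\qquad j_0\ge n(1-129\sqrt\eta).
\]
We may assume that $258\sqrt{\eta_0}\le1/2$. Iterate this inequality until the second argument exceeds $\eta_0$. All the sizes that occur are at least $n/2$, so after $r\ge1$ steps the new value of $M$ is at least $8^rM/2$. By Proposition \ref{p:macro}, the last term is at most $Ce^{-cn}$. Summing gives $p(n,\eta)\le Ce^{-cM}$.

The case $M<M_0$ is covered by increasing $C$. For $\eta>\eta_0$, use Proposition \ref{p:macro} and the standard bound $\P(\|X_n\|\ge C\sqrt n+u)\le Ce^{-cu^2}$; see \cite[Section 4.4]{Ver18}.
\end{proof}

From now on we write $\mathbf x=(x_1(n),\dots,x_k(n))$.

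\begin{corollary}\label{c:upper}
\textup{(i)} For every $s>0$, $\ \P(I(\mathbf x)\ge s)\le e^{-sM+o(M)}$.

\textup{(ii)} For all $W,D>0$ there is $L$ such that, eventually, $\P\big(\max_{n-WT\le j\le n}x_1(j)>L\big)\le e^{-DM}$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:uniform}, the last term in Proposition \ref{p:max} is at most $C\exp(-cL_0^{3/2}M)$. Part (ii) follows by taking $L_0$ and $s$ large.

For (i), note that $F(y-2\delta)$ is nondecreasing in $y$ and tends to $\frac23y_+^{3/2}$, locally uniformly, as $\delta\to0$. So for given $\vep>0$ and small enough $\delta$, the inequality $I(\mathbf x)\ge s$ implies $\beta\Tr F(A_n-2\delta)\ge s-\vep$. Apply Proposition \ref{p:max} with $L_0$ large, and let $\vep\to0$.
\end{proof}

\section{Lower bounds for right tails}\label{s:lower}

In this section we take $b=\Delta=\delta$ in the definition of $B$, and we write $z_i=x_i\vee2\delta$.

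\subsection{Growth of the sum of the top eigenvalues}

\begin{lemma}\label{l:kyfan}
Let $j$ be regular, and let $l\le k$ be such that $x_l\ge-1$. Then
\[
\sum_{i\le l}\big(x_i(j+1)-x_i(j)\big)\ge h\sum_{i\le l}\Big(\xi_i\big(2-\bar B(z_i)\big)-1\Big)-\mathcal E,
\]
where $\|\mathcal E\|_p\le C_pT^{-1}\sqrt{(1+\rho_j)/M}$ for every $p$.
\end{lemma}

\begin{proof}
Extend each $v_i$ by a zero coordinate, and let $e$ be the last coordinate vector of $\mathbb C^{j+1}$. For $i\le l$ define
\[
\varphi_i=e+\frac1{\eta\sqrt n}\sum_{r\notin\mathcal O}\frac{\langle v_r,w\rangle}{z_i-x_r}\,v_r,\qquad c_i=\frac{\langle w,v_i\rangle}{\sqrt j},\qquad u_i=v_i+c_i\varphi_i.
\]
The vectors $\varphi_i$ are orthogonal to all $v_r$ with $r\in\mathcal O$. So the Gram matrix of $u_1,\dots,u_l$ is $1+\mathsf E$, where $\mathsf E_{ii'}=\bar c_ic_{i'}\langle\varphi_i,\varphi_{i'}\rangle$ is positive semidefinite.

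The vector $(z_i-A')\varphi_i$ has no component along $v_r$ for $r\notin\mathcal O$, and its component along $e$ is $jhB(z_i)$. Hence
\[
\langle\varphi_i,A'\varphi_{i'}\rangle=z_{i'}\langle\varphi_i,\varphi_{i'}\rangle-jhB(z_{i'}).
\]
Also $\langle v_i,A'\varphi_{i'}\rangle=\langle v_i,w\rangle/(\eta\sqrt n)=jh\bar c_i$. It follows that the matrix $(\langle u_i,A'u_{i'}\rangle)$ equals $(1+\mathsf E)\operatorname{diag}(x_i)+\mathsf N$, where
\[
\mathsf N_{ii'}=jh\,\bar c_ic_{i'}\big(2-B(z_{i'})\big)+\mathsf E_{ii'}(z_{i'}-x_{i'}).
\]
By Ky Fan's maximum principle, the sum of the $l$ largest eigenvalues of $A'$ is at least the trace of the compression of $A'$ to the span of the $u_i$. Since $z_i\ge x_i$, this trace is
\[
\sum_{i\le l}x_i+\Tr\big((1+\mathsf E)^{-1}\mathsf N\big)\ge\sum_{i\le l}x_i+h\sum_{i\le l}\xi_i\big(2-B(z_i)\big)-l\,\|\mathsf E\|\,\|\mathsf N\|.
\]
As $A_{j+1}\ge A'-h$, the stated inequality holds with $\mathcal E=l\|\mathsf E\|\|\mathsf N\|+hZ\sum_{i\le l}\xi_i$.

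It remains to bound $\mathcal E$. Each $\xi_r$ has bounded moments. By Lemma \ref{l:bulk}(i) and (R2), the $L^p$ norm of $|\varphi_i|^2$ is at most $1+C_pM(1+\rho_j)/(\eta^2n)\le C_p/\eta$. So $\|\mathsf E\|$ and $\|\mathsf N\|$ have $L^p$ norms at most $C_ph$. Thus $\|\mathcal E\|_p\le C_p(h^2+h\sigma)$, which gives the claim by \eqref{e:scales}.
\end{proof}

\subsection{The change of measure}

\begin{proposition}\label{p:lower}
Let $y_1\ge\dots\ge y_k>0$ and $\vep>0$. Then the event
\[
\mathcal H=\Big\{\sum_{i\le k}\sqrt{y_i}\,\big(x_i(n)_+-y_i\big)\ge-\vep\Big\}
\]
has probability at least $e^{-MI(y)-o(M)}$.
\end{proposition}

\begin{proof}
Put $j_1=n-\lceil2\sqrt{y_1}\,T\rceil$ and $W=2\sqrt{y_1}+1$. For $j_1\le j\le n$ define
\[
p_i(j)=\Big(\sqrt{y_i}-\frac{n-j}{2T}\Big)_+,\qquad\Psi_j=\sum_{i\le k}p_i(j)\,\big(x_i(j)\vee(-1)\big).
\]
The weights $p_i(j)$ are nonincreasing in $i$, and $\Psi_{j_1}=0$. By convergence of Riemann sums,
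\begin{equation}\label{e:riemann}
\frac1T\sum_jp_i(j)^2\longrightarrow\frac23y_i^{3/2}.
\end{equation}
Choose $\delta$ with $2kW\delta<\vep$. Fix a large $D$, and take $L$ from Corollary \ref{c:upper}(ii). Let $\mathcal N$ be the event that some time in the window is not regular or that $\sum_j\chi_j>T/M^2$. By Lemma \ref{l:negl}, $\P(\mathcal N)\le2e^{-DM}$.

\emph{Step 1: the new measure.} We define a law $\P'$ for $X_n$ one row at a time. If $j\ge j_1$ is regular, let $l$ be the number of indices $i\le k$ with $x_i\ge-1$, abbreviate $p_i=p_i(j+1)$, and put
\[
Y=\beta\sqrt\eta\sum_{i\le l}p_i(\xi_i-1).
\]
We give the next row the density $e^Y/\E_je^Y$ with respect to its original law. At all other times its law is unchanged.

We have $\|Y\|_{\psi_1}\le C\sqrt\eta$, and $\Var_jY=2\beta\eta\sum_{i\le l}p_i^2+O(\eta^2)$ by \eqref{e:var}. Expanding the exponential, we see that the density is bounded in $L^2$ and that $\E'_jY=\Var_jY+O(\eta^{3/2})$. Thus
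\begin{equation}\label{e:tilt}
\E'_j\sum_{i\le l}p_i(\xi_i-1)=2\sqrt\eta\sum_{i\le l}p_i^2+O(\eta),\qquad\E_j'\xi_i=1+O(\sqrt\eta).
\end{equation}
The relative entropy of one step is $\E_j'Y-\log\E_je^Y=\frac12\Var_jY+O(\eta^{3/2})$. By the chain rule and \eqref{e:riemann}, the relative entropy of $\P'$ with respect to $\P$ is at most $M(I(y)+o(1))$. Consequently, for every event $\mathcal A$,
\begin{equation}\label{e:entropy}
\P'(\mathcal A)\log\frac1{\P(\mathcal A)}\le M\big(I(y)+o(1)\big)+\log2.
\end{equation}
In particular $\P'(\mathcal N)\le I(y)/D+o(1)$.

\emph{Step 2: the drift of $\Psi$.} Let $j$ be regular. For $i>l$ the increment of $x_i\vee(-1)$ is nonnegative, and for $i\le l$ it is at least the increment of $x_i$. The weights are nonincreasing, so summation by parts and Lemma \ref{l:kyfan} give $\Psi_{j+1}-\Psi_j\ge\ell_j$, where
\[
\ell_j=h\sum_{i\le l}p_i\Big(\xi_i\big(2-\bar B(z_i)\big)-1\Big)-\mathcal E+\sum_{i\le k}\big(p_i(j+1)-p_i(j)\big)\big(x_i\vee(-1)\big)
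\]
and $\mathcal E$ obeys the moment bounds of Lemma \ref{l:kyfan}. Put $\ell_j=0$ if $j$ is not regular. Then $\E'_j\ell_j^2\le Ch^2$. So the martingale $\sum_j(\ell_j-\E'_j\ell_j)$ has variance at most $CTh^2\le C/M$, and it tends to zero in $\P'$-probability.

At a bad time, \eqref{e:tilt} and Lemma \ref{l:bulk}(i) give $\E'_j\ell_j\ge-C\chi_j/T$. Outside $\mathcal N$ there are at most $T/M^2$ bad times, and their total contribution is at least $-C/M^2$.

At a good time we have $l=k$ and $z_i\le x_i+3\delta$. The increment $p_i(j+1)-p_i(j)$ equals $\one\{p_i>0\}/(2T)$, apart from at most one time for each $i$. These exceptions contribute $O(1/T)$ in total. At the other good times, \eqref{e:tilt} and Lemma \ref{l:bulk}(ii) give
\[
T\,\E'_j\ell_j\ge\sum_{i:\,p_i>0}\Big(2p_i^2-p_i\sqrt{z_i}+\frac{x_i}2\Big)-o(1)\ge\frac32\sum_{i\le k}p_i^2-\frac32k\delta-o(1),
\]
where we used $p_i\sqrt{z_i}\le(p_i^2+z_i)/2$.

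Sum over $j$ and use \eqref{e:riemann}. With $\P'$-probability at least $1-I(y)/D-o(1)$ we get $\Psi_n\ge\sum_iy_i^{3/2}-\vep$, and this implies $\mathcal H$. Apply \eqref{e:entropy} to $\mathcal H$, and let $D\to\infty$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{t:mdp}]
Take $\eta=tn^{-2/3}$. Then $M=t^{3/2}$, and $\mathbf x$ is the vector in the theorem.

For every $\delta>0$ the event $\{x_k(n)<-\delta\}$ is negligible. This follows from Lemmas \ref{l:negl} and \ref{l:bulk}(ii) and Theorem \ref{t:uniform}, since $L$ is arbitrary. Let $\mathcal K\subset\R^k$ be closed. By Corollary \ref{c:upper}(i),
\[
\limsup\frac1M\log\P(\mathbf x\in\mathcal K)\le-\inf\{I(y):y\in\mathcal K,\ y_1\ge\dots\ge y_k\ge-\delta\}.
\]
By compactness, the infimum tends to $\inf_{\mathcal K\cap\mathcal C}I$ as $\delta\to0$. This is the upper bound.

For the lower bound it suffices, by continuity of $I$, to consider a point $y\in\mathcal C$ with $y_k>0$. Fix $0<r<y_k$. Since $u^{3/2}$ is strictly convex on $[0,\infty)$, there is $c_r>0$ such that
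\[
I(x)\ge I(y)+\beta\sum_{i\le k}\sqrt{y_i}\,\big((x_i)_+-y_i\big)+c_r\qquad\text{whenever }\max_i|x_i-y_i|\ge r.
\]
Take $\vep=c_r/(2\beta)$ in Proposition \ref{p:lower}. On $\mathcal H$, either $\max_i|x_i(n)-y_i|<r$ or $I(\mathbf x)\ge I(y)+c_r/2$. By Corollary \ref{c:upper}(i), the second possibility has probability $o(\P(\mathcal H))$. Hence the first has probability at least $e^{-MI(y)-o(M)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Suppose that no pair $t_0,\gamma$ works. Then there is a sequence of counterexamples with $t_1\to\infty$ and $t_1=o(n^{2/3})$. Along a subsequence, $(t_i/t_1)_{i\le k}$ converges to some $y\in\mathcal C$ with $y_1=1$. For every $r>0$, the event in the theorem eventually contains $\{x_i(n)>y_i+r\text{ for all }i\le k\}$ and is contained in $\{x_i(n)\ge y_i-r\text{ for all }i\le k\}$. So Theorem \ref{t:mdp} with $t=t_1$ gives $t_1^{-3/2}\log p\to-I(y)$. Since $I(y)>0$, this is a contradiction.
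\end{proof}

\section{The local law}\label{s:local}

We prove Proposition \ref{p:local}. The argument belongs to the family of recursive estimates for the self-consistent equation \cite{CMS15,LS18,BMP22}. In place of high moments we use a bounded exponential weight, in the spirit of Chatterjee's version of Stein's method \cite{Cha07}.

Fix $z\in\mathcal S$, and put $P(u)=1+zu+u^2=(u-\msc)(u-1/\msc)$. On $\mathcal S$ we have $|z^2-4|\asymp\Im z$, and the argument of $\sqrt{z^2-4}=\msc-1/\msc$ lies in $[\pi/8,5\pi/8]$. If $\Im u\ge0$, then
\[
|u-1/\msc|\ge\tfrac12\Im\sqrt{z^2-4}\ge c\,|\msc-1/\msc|.
\]
Therefore, with an absolute constant $C$,
\begin{equation}\label{e:stab}
|u-\msc|\big(|u-\msc|+\sqrt{\Im z}\big)\le C|P(u)|\qquad\text{for }\Im u\ge0.
\end{equation}

Let $G^{(a)}$ be the resolvent of $X_n/\sqrt n$ with row and column $a$ removed. Let $w_a$ be the $a$-th column of $X_n$ without its diagonal entry. Put
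\[
m^{(a)}=\frac1n\Tr G^{(a)},\qquad Z_a=\frac1n\langle w_a,G^{(a)}w_a\rangle-m^{(a)}-\frac{X_{aa}}{\sqrt n}.
\]
The Schur complement formula gives the standard relations
\begin{equation}\label{e:ids}
G_{aa}=\frac{-1}{z+m^{(a)}+Z_a},\qquad m-m^{(a)}=\frac{G_{aa}}n\big(1+\partial_zm^{(a)}+\partial_zZ_a\big),\qquad|m-m^{(a)}|\le\frac1{n\Im z}.
\end{equation}
The matrix $Q=G^{(a)}/n$ satisfies
\begin{equation}\label{e:ward}
\|Q\|\le\frac1{n\Im z},\qquad\|Q\|^2_{\HS}=\frac{\Im m^{(a)}}{n\Im z}.
\end{equation}
Both norms of $(\Im z)\,\partial_zQ$ are bounded by those of $Q$. We also recall that $|\msc|\le1\le|z+\msc|$.

\begin{proof}[Proof of Proposition \ref{p:local}\textup{(i)}]
Fix a small $\vep>0$. By \eqref{e:HW} and \eqref{e:ward}, for fixed $a$ and $z$ with $\Im z\ge\eta$, the bound $|Z_a|\le\vep(1+|m^{(a)}|^{1/2})$ fails with probability at most $Ce^{-cn\eta}$. Outside an event of probability $Cne^{-cn}$ we have $|w_a|^2\le2n$ for all $a$, and then $Z_a$ and $m^{(a)}$ are $Cn^2$-Lipschitz on $\{\Im z\ge\eta\}$. Take a union bound over a net of polynomial size. With probability at least $1-e^{-cn\eta}$, the bound holds with $2\vep$ in place of $\vep$, for all $a$ and all $z$ under consideration. We work on this event.

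Suppose that $|m|\le2$ and $|z+m|\ge1/2$ at some $z$. Then \eqref{e:ids} gives $G_{aa}=-1/(z+m)+O(\vep)$. Averaging over $a$ gives $P(m)=O(\vep)$. By \eqref{e:stab}, $m$ and all the $G_{aa}$ equal $\msc+O(\sqrt\vep)$. In particular $|m|\le3/2$ and $|z+m|\ge3/4$. The supposition holds when $\Im z=2$. By continuity it persists as we move down any vertical line inside $\mathcal S\cap\{\Im z\ge\eta\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:local}\textup{(ii)}]
Here $\eta=\Im z$, and $1/(n\eta)=\sqrt\eta/M$. The constants $C$ may depend on $D$, while the constants $c$ do not. Put $\vartheta=\eta M^{-1/4}$. For $u\in\mathbb C$ define
\[
\omega(u)=\exp\big(2DM\min\{|P(u)|/\vartheta,1\}\big),\qquad\phi(u)=\overline{P(u)}\,\omega(u),\qquad S(u)=\sqrt{|P(u)|+\eta}.
\]
Since $P'(u)^2=4P(u)+z^2-4$, we have $|P'|\le CS$. Hence $S$ is $C$-Lipschitz, and $\log\omega$ is Lipschitz with constant $CM\sqrt\eta/\vartheta$. It follows that if $|u-u'|\le\zeta/(n\eta)$ with $\zeta\le C$, then $S(u)\asymp S(u')$ and
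\begin{equation}\label{e:lip}
\omega(u)\le e^{CM^{1/4}\zeta}\omega(u'),\qquad|\phi(u)-\phi(u')|\le CM^{1/4}\zeta\,e^{CM^{1/4}\zeta}S(u')^2\omega(u').
\end{equation}
By \eqref{e:stab} we also have $\eta+\Im u\le CS(u)$ when $\Im u\ge0$.

By \eqref{e:ids}, $P(m)$ is the average over $a$ of
\[
P_a=1+(z+m)G_{aa}=G_{aa}\big(m-m^{(a)}-Z_a\big).
\]
We estimate $\E[P_a\phi(m)]$ for fixed $a$. Let $\E_a$ denote integration over row and column $a$. Put
\[
g=\frac{-1}{z+m^{(a)}},\qquad\hat m=m^{(a)}+\frac gn\big(1+\partial_zm^{(a)}\big),\qquad\hat S=S(\hat m),\qquad\zeta=|Z_a|+\eta|\partial_zZ_a|.
\]
Let $\mathcal A=\{|m^{(a)}-\msc|\le1/4\}$ and $\mathcal B=\{\zeta\le1/4\}$. The quantities $g$, $\hat m$ and the event $\mathcal A$ do not depend on row $a$.

On $\mathcal A$ we have $|g|\le2$ and $|\partial_zm^{(a)}|\le\Im m^{(a)}/\eta\le2/\eta$. Together with \eqref{e:HW} and \eqref{e:ward}, this gives
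\begin{equation}\label{e:hat}
|\hat m-m^{(a)}|+\|\zeta\|_{\psi_1}^2\le C\,\frac{\eta+\Im m^{(a)}}{n\eta}\le\frac{C\min\{\hat S^2,1\}}M,
\end{equation}
where the norm refers to $\E_a$. For the second inequality we used $S(m^{(a)})\asymp\hat S$, which follows from the first.

On $\mathcal A\cap\mathcal B$, \eqref{e:ids} gives $|G_{aa}|\le2$, $|G_{aa}-g|\le C\zeta$ and $|m-\hat m|\le C\zeta/(n\eta)$. Hence, by \eqref{e:lip} and \eqref{e:hat},
\[
\big|P_a\phi(m)+gZ_a\phi(\hat m)\big|\le C\Big(\frac{\hat S^2+\zeta\hat S}M+M^{1/4}\zeta^2\Big)e^{CM^{1/4}\zeta}\,\hat S^2\omega(\hat m).
\]
By \eqref{e:hat}, $M^{1/4}\|\zeta\|_{\psi_1}\le CM^{-1/4}$. So on $\mathcal A$ the $\E_a$-expectation of the right side is at most $CM^{-3/4}\hat S^4\omega(\hat m)$. On $\mathcal A$ we also have $\zeta\le M^{-1/4}$ with conditional probability at least $1/2$. By \eqref{e:lip}, this implies
\[
\hat S^4\omega(\hat m)\le C\,\E_a\big[S(m)^4\omega(m)\big].
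\]

The added term has mean zero: $\E[\one_{\mathcal A}\,gZ_a\phi(\hat m)]=0$, because $\E_aZ_a=0$. The complement of $\mathcal A\cap\mathcal B$ has probability at most $Ce^{-cn\eta}$, by part (i), \eqref{e:HW} and \eqref{e:ward}. Both $P_a\phi(m)$ and $\one_{\mathcal A}\,gZ_a\phi(\hat m)$ have $L^2$ norm at most $n^Ce^{2DM}$. Recall that $n\eta=M/\sqrt\eta$ and $n\eta\ge n^{1/3}$. So this complement contributes at most $n^{-10}$, provided that $\eta_0$ is small and $M_0$ is large.

Average over $a$, and write $P=P(m)$ and $\omega=\omega(m)$. We have shown that
\[
\E\big[|P|^2\omega\big]\le CM^{-3/4}\,\E\big[(|P|+\eta)^2\omega\big]+n^{-10}.
\]
Since $\omega\ge1$ and $\vartheta^2=\eta^2M^{-1/2}$, for large $M_0$ this yields
\[
\E\big[|P|^2\omega\big]\le\tfrac18\vartheta^2\,\E\omega.
\]
By Markov's inequality, the event $\{|P|>\vartheta/2\}$ carries at most half of $\E\omega$. Off this event $\omega\le e^{DM}$, and therefore $\E\omega\le2e^{DM}$. On $\{|P|\ge\vartheta\}$ we have $\omega=e^{2DM}$. We conclude that
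\[
\E\big[|P|^2\,\one\{|P|\ge\vartheta\}\big]\le\vartheta^2e^{-DM}.
\]
Finally, \eqref{e:stab} gives $\eta^{-1}|m-\msc|^2\le C_0\eta^{-2}|P|^2$ with an absolute constant $C_0$. The proposition follows.
\end{proof}

\section{The large deviation bound}\label{s:macro}

The comparison below rests on the fact that an even convex function is nondecreasing on $[0,\infty)$. This is the mechanism of \cite[Lemma 4.1]{Bas26}, and of the classical contraction principle.

\begin{proof}[Proof of Proposition \ref{p:macro}]
Fix a large $K$. Let $Y$ be the matrix obtained by centring the entries $X_{ab}\one\{|X_{ab}|>K\}$. Separating real and imaginary parts, and upper and lower triangles, we bound $\|Y\|$ by the sum of the norms of four real matrices with independent centred entries. Let $Y^\circ$ be one of them. By symmetrization, for $u\ge0$,
\[
\E e^{u\|Y^\circ\|}\le\E\exp\big(2u\|(\vep_{ab}r_{ab})\|\big),
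\]
where the $\vep_{ab}$ are independent random signs, and the $r_{ab}$ are independent variables with $|r_{ab}|\le2(|X_{ab}|-K/2)_+$.

After averaging over the signs, the integrand is an even convex function of each $r_{ab}$. Hence it is nondecreasing in each $|r_{ab}|$. By the sub-Gaussian assumption, $|r_{ab}|$ is stochastically dominated by $C(|g_{ab}|-K')_+$. Here the $g_{ab}$ are independent standard Gaussians, $C$ depends only on $\kappa$, and $K'\to\infty$ as $K\to\infty$. Thus
\[
\E e^{u\|Y^\circ\|}\le\E e^{2Cu\|V\|},\qquad V_{ab}=\operatorname{sgn}(g_{ab})(|g_{ab}|-K')_+.
\]
The norm $\|V\|$ is a $1$-Lipschitz function of $(g_{ab})$. By Lata{\l}a's inequality \cite{Lat05}, $\E\|V\|\le C\sqrt n\,(\E V_{11}^4)^{1/4}$. Gaussian concentration now gives
\[
\log\E e^{u\|Y^\circ\|}\le Cu\sqrt n\,(\E V_{11}^4)^{1/4}+Cu^2.
\]
So for $K$ large enough, $\P(\|Y\|\ge\gamma\sqrt n/4)\le Ce^{-cn}$.

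It is classical that $\|X_n\|/\sqrt n\to2$ in probability along every sequence of Wigner matrices. This follows, for instance, from \cite{EYY12}, since changing the law of the diagonal moves the norm by only $O(\sqrt{\log n})$ with high probability. Hence, for large $n$, the median of $\|X_n-Y\|$ is at most $(2+\gamma/2)\sqrt n$. The entries of $X_n-Y$ are bounded by $2K$, and the norm is a convex Lipschitz function of them. Talagrand's inequality \cite{Tal95} gives $\P(\|X_n-Y\|\ge(2+3\gamma/4)\sqrt n)\le Ce^{-cn}$. Combining the two estimates proves the proposition.
\end{proof}

\end{document}
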